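\documentclass[12pt]{amsart}
\usepackage{amsfonts, amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\vp}{\varphi}
\newcommand{\dir}{\varinjlim}
\newcommand{\cH}{\check{H}}
\newcommand{\per}{\operatorname{per}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Cohomology for arbitrary substitutions]{Cohomology of one-dimensional tiling spaces for arbitrary substitutions and their factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barge and Diamond expressed the first \v{C}ech cohomology of the tiling space of a primitive aperiodic substitution in terms of its matrix and a finite graph of transitions. We prove such a formula for every one-dimensional substitution: letters may be bounded or erased, and the substitution need not be recognizable. We then show that the cohomology of every subshift factor, in particular of every morphic subshift, is the direct limit of a single integer matrix. The groups that occur are exactly those that occur for primitive substitutions. An example on three letters answers the splitting question of Barge and Diamond in the negative.
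\end{abstract}

\maketitle

\section{Introduction}

Since the work of Anderson and Putnam \cite{ap}, the usual way to find the cohomology of a substitution tiling space has been to write the space as the inverse limit of a self-map of a finite complex. For a primitive aperiodic substitution $\vp$ with matrix $A$, Barge and Diamond \cite{bd} used a complex with an edge for each letter and for each allowed pair of letters. They obtained
$$\cH^1(\T_\vp)\simeq \Z^l\oplus \dir A^t/G,\qquad G\simeq\Z^{k-1},$$
where $k$ and $l$ are the Betti numbers of a graph of transitions. The method has been carried to higher dimensions (\cite{bdhs}) and to sequences of substitutions (\cite{rust}; see also \cite{gm}). Without primitivity, the closest results are those of Bezuglyi, Kwiatkowski and Medynets \cite{bkm}, who give Bratteli--Vershik models when there are no periodic points, and of Maloney and Rust \cite{mr}, who compute the cohomology for non-erasing substitutions that are recognizable and \emph{tame} (only finitely many words of the subshift fail to grow). Yuasa \cite{yuasa} studied a class of substitutions with a single periodic point.

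These hypotheses exclude very simple examples. For $1\mapsto121$, $2\mapsto222$, the inverse limit has a solenoid where the tiling space has a circle, and the formula above is false. For $1\mapsto112$, $2\mapsto2$, there are arbitrarily long words that never grow. In Theorem \ref{main} we give a formula that holds for every substitution. Letters that do not grow are absorbed into the transitions, and each periodic orbit imposes a linear condition on the cochains. We also show (Example \ref{split}) that $\dir A^t$ need not be isomorphic to $G\oplus\dir A^t/G$, a question left open in \cite{bd}.

We then pass to subshift factors, which include the subshifts of all morphic words. An infinite subshift factor of a primitive substitution subshift is again conjugate to one (\cite{dur}, \cite{dhs}), but a general factor comes with no substitution of its own. We prove in Theorem \ref{factor} that its cohomology is nevertheless the direct limit of one integer matrix, whose eigenvalues other than $1$ come from a power of $A$. It follows that dropping primitivity and passing to factors produce no new groups (Corollary \ref{same}). Theorem \ref{main} is effective; we do not give an algorithm for the matrix in Theorem \ref{factor}.

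\section{Notation and Terminology}

A \emph{substitution} is any endomorphism $\vp$ of the free monoid on a finite alphabet $\A$; the image of a letter may be empty. Let $W=W_\vp$ be the set of bi-infinite words all of whose finite subwords occur in words $\vp^n(a)$, $a\in\A$. We assume $W\neq\emptyset$. The shift is $\sigma$, and a \emph{subshift} is a closed $\sigma$-invariant set of bi-infinite words on a finite alphabet. A letter $a$ is \emph{bounded} if the lengths $|\vp^n(a)|$ are bounded, \emph{growing} otherwise, and \emph{mortal} if some $\vp^n(a)$ is empty.

We use the following results of B\'eal, Perrin and Restivo (\cite{bpr1}, \cite{bpr2}). For non-erasing substitutions the last two are due to Berth\'e, Steiner, Thuswaldner and Yassawi \cite{bsty}.
\begin{itemize}
\item[(F1)] If $a$ is growing then $|\vp^n(a)|\to\infty$. Blocks of mortal letters in $W$ have bounded length, and $\vp(W)\subseteq W$.
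\item[(F2)] Each $y\in W$ equals $\sigma^i\vp(x)$ for some $x\in W$ and $0\le i<|\vp(x_0)|$. If $y$ is not $\sigma$-periodic, then $(x,i)$ is unique.
\item[(F3)] $W$ contains only finitely many subshifts.
\end{itemize}

The \emph{tiling space} $\T_Z$ of a subshift $Z$ is its suspension, viewed as a space of tilings of $\R$ by labeled unit intervals, with the translation flow. Put $\T=\T_\vp=\T_W$. The \emph{core} of a growing tile is its closed middle third. For each letter $a$ choose a nondecreasing map of $[0,1]$ onto $[0,|\vp(a)|]$, which is a homeomorphism unless $\vp(a)$ is empty. If $a$ is growing, we require that its core go onto the smallest interval containing the cores in $\vp(a)$. These maps define a continuous surjection $\Phi:\T\to\T$ taking orbits onto orbits.

The map induced by $\Phi$ on the finite collection of closed invariant subsets of $\T$ is onto, hence bijective. So $\Phi^{-1}\Phi(\Omega)=\Omega$ for each such subset, and $\Phi$ permutes the components of $\T$ and the closed orbits. Let $c$ be the number of components and $P$ the union of the closed orbits. By (F2), the preimage of a point outside $P$ is a point or an arc. By the Vietoris--Begle theorem, $\Phi^*$ is therefore an automorphism of $\cH^1(\T,P)$.

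Cohomology has integer coefficients. For a compact pair, $\cH^1(\Omega,\Omega')$ is the group of maps $\Omega\to\R/\Z$ vanishing on $\Omega'$, modulo those with a real lift vanishing on $\Omega'$. It is torsion-free. For a homeomorphism $\sigma$ of a locally compact zero-dimensional space $U$, put
$$H(U):=C_c(U,\Z)/\{h\circ\sigma-h : h\in C_c(U,\Z)\}.$$
For subshifts $Z'\subseteq Z$ we have $\cH^1(\T_Z,\T_{Z'})=H(Z\setminus Z')$, and higher cohomology vanishes. In these terms $\Phi^*f(x)=\sum_{0\le i<|\vp(x_0)|}f(\sigma^i\vp(x))$. If $U$ is compact and minimal, then $[f]=0$ in $H(U)$ exactly when the sums of $f$ along one orbit are bounded (Gottschalk--Hedlund). In particular, factor maps and morphisms between minimal systems induce injections on $H$.

\section{The complex of an arbitrary substitution and its cohomology}

Let $d$ be the number of growing letters that occur in $W$. Let $A$ be the $d\times d$ matrix, indexed by these letters, whose $(a,b)$ entry counts the occurrences of $a$ in $\vp(b)$.

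A \emph{transition} is a subword of an element of $W$ of the form $aub$, $au$, $ub$ or $u$. Here $a,b$ are growing letters, and $u$ is a word in bounded letters that is, respectively, finite (possibly empty), right-infinite, left-infinite or bi-infinite. Deleting the interiors of the cores from a tiling leaves intervals labeled by transitions.

For $T\in\T$, let $J(T)$ be the closed interval that runs from the origin, in each direction, to the first point of a core, or to infinity if there is none. Thus $J(T)=\{0\}$ if the origin is in a core. Two tilings \emph{agree on} a set if they have the same tiles meeting that set. Identify $T$ and $T'$ when they agree on $J(T)$, and let $p:\T\to K$ be the quotient map. Since cores lie in the interiors of tiles,
\begin{itemize}
\item[$(*)$] if $T_n\to T$, $T'_n\to T'$, and $T_n,T_n'$ agree on $J(T_n)\cap[-n,n]$, then $p(T)=p(T')$.
\end{itemize}
In particular $K$ is compact and metrizable. For each of the $d$ letters it contains an arc $e_a$, the image of the core, running from a \emph{vertex} $a^-$ to a vertex $a^+$. The complement $S$ of the interiors of these arcs is compact. It is the union of the images $e_\tau$ of the intervals labeled by the transitions $\tau$, of which there may be infinitely many.

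By the choice of $\Phi$ there is a map $g:(K,S)\to(K,S)$ with $gp=p\Phi$. It takes each $e_\tau$ onto some $e_{\tau'}$, and we write $g(\tau)=\tau'$. The cohomology of $(K,S)$ is $\Z^d$, in degree one, and $g^*$ acts on it by $A^t$.

\begin{lemma}\label{limit}
For $i=0,1$, the map $p^*$ induces an isomorphism $\dir(\cH^i(K),g^*)\to\dir(\cH^i(\T),\Phi^*)$.
\end{lemma}

\begin{proof}
A class in $\cH^i(\T)$ is represented by a map $u$, to $\Z$ or to $\R/\Z$, that depends only on the tiles meeting some interval $[-R,R]$. Choose $n$ with $|\vp^n(a)|>2R+4$ for all growing $a$. Reparametrizing on each tile, we deform $\Phi^n$ to a map $\Phi_n$ that sends the core of $a$ to the midpoint of $\vp^n(a)$. If $p(T)=p(T')$, then $\Phi_nT$ and $\Phi_nT'$ agree on $[-R,R]$. So $u\Phi_n$ factors through $p$, which proves surjectivity.

Injectivity is clear for $i=0$. Suppose that $u:K\to\R/\Z$ and that $up$ has a real lift $v$. By compactness and $(*)$, there is an $R$ such that $v(T)-v(T')$ is within $1/4$ of $0$ if $T,T'$ agree on $[-R,R]$, and within $1/4$ of an integer if they agree on $J(T)\cap[-R,R]$. Choose $n$ as before, and let $p(T)=p(T')$. The tilings $\Phi^nT$ and $\Phi^nT'$ share a patch $\vp^n(a)$ or $\vp^n(\tau)$ containing $J(\Phi^nT)$. Move a point $s$ from the origin to a point of this patch farther than $R$ from its ends. At all times, and on each side of $s$, the patch contains either a point of a core or an interval of length $R$. Hence
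$$v(\Phi^nT-s)-v(\Phi^nT'-s)$$
stays within $1/4$ of one integer. It is an integer at the start and within $1/4$ of $0$ at the end, so it starts at $0$. Thus $v\Phi^n$ factors through $p$ and gives a real lift of $ug^n$.
\end{proof}

Let $ER:=\bigcap_n g^n(S)$, and call a transition \emph{persistent} if it is periodic under $g$.

\begin{lemma}\label{er}
There are finitely many persistent transitions, and $ER$ is the union of the corresponding sets $e_\tau$. Every infinite end of a transition is eventually $\sigma$-periodic.
\end{lemma}

\begin{proof}
Choose $\psi=\vp^m$ so that $\psi^2=\psi$ on bounded letters and so that the maps taking a growing letter $a$ to the first and to the last growing letter of $\psi(a)$ are idempotent. For growing $a,b$ write
$$\psi(a)=\ldots a'\alpha,\quad \psi(a')=\ldots a'\alpha',\quad \psi(b)=\beta b'\ldots,\quad \psi(b')=\beta'b'\ldots,$$
where $a',b'$ are growing and $\alpha,\alpha',\beta,\beta'$ are words in bounded letters. For $n\ge2$,
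\begin{equation}\label{family}
g^{mn}(aub)=a'\alpha'\,\psi(\alpha')^{n-2}\,\psi(\alpha u\beta)\,\psi(\beta')^{n-2}\,\beta'b'.
\end{equation}
By a \emph{run} in a finite word we mean a maximal, possibly empty, block of bounded letters together with the growing letters that flank it. The map $g$ acts on runs, and \eqref{family} holds with the obvious omissions if $a$ or $b$ is absent. By induction on $j\geq1$, each run in a word $\vp^j(a)$ is on the forward $g$-orbit of a run in the image of a single letter. So all these runs lie on finitely many forward orbits, and with finitely many exceptions they fall into finitely many families \eqref{family}.

An infinite transition is a limit of members of one family as $n\to\infty$. Hence there are finitely many infinite transitions, and their infinite ends are eventually periodic. Since $g$ preserves finiteness and infiniteness, an infinite transition that is in the image of every $g^n$ is persistent. If a finite transition $\tau$ is in the image of every $g^n$, write it in the form \eqref{family} with $n>|\tau|+2$. Then $\psi(\alpha')$ and $\psi(\beta')$ are empty, so $g^m(\tau)=\tau$. Each forward orbit contains finitely many persistent transitions, so there are finitely many in all.

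A point of $S$ other than a vertex lies on just one $e_\tau$, and so is in $ER$ exactly when $\tau$ is persistent. If a vertex is in $ER$, it is an end of some $e_{\tau_n}\subseteq g^n(S)$ for each $n$. The points of the $e_{\tau_n}$ at distance $1/6$ from the vertex accumulate at a point of $ER$, and that point lies on a persistent $e_\tau$ having the vertex as an end.
\end{proof}

Let $ER_0$ be the union of the vertices and of the circles $e_\tau$ in $ER$. Then $ER\setminus ER_0$ consists of finitely many open arcs, each end of which tends to a vertex or spirals onto a circle. Attaching each spiraling end to a point of its circle instead gives a finite graph $\Gamma$, and the sequence of the pair $(ER,ER_0)$ shows that $\cH^*(ER)\simeq H^*(\Gamma)$. Let $k$ be the number of components of $\Gamma$ and $l$ its first Betti number.

The map $g$ permutes the vertices, the arcs and the circles. It has degree one on each circle, because the letters involved are bounded. So $g^*$ is an automorphism of $\cH^*(ER)$ whose eigenvalues are roots of unity. As $g|_S$ and $g|_{ER}$ have the same inverse limit,
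$$\dir\cH^0(S)\simeq\Z^k,\qquad \dir\cH^1(S)\simeq\Z^l.$$

For each component $C$ of $ER$, let $w_C\in\Z^d$ have coordinates
$$w_C(a):=1_C(g^d(a^+))-1_C(g^d(a^-)),$$
and let $G$ be the group generated by these vectors. For each closed orbit $\gamma$, let $v_\gamma\in\Z^d$ count the growing letters in one least period of $\gamma$. Let $r$ be the rank of the family $(v_\gamma)$, and put
$$N:=\{z\in\Z^d: z\cdot v_\gamma=0\text{ for all }\gamma\}.$$

\begin{theorem}\label{main}
Let $\vp$ be any substitution. Then $G\simeq\Z^{k-c}$ is a direct summand of $N$, the matrix $A^t$ induces an endomorphism $A_1$ of the lattice $N/G$, and
$$\cH^1(\T_\vp)\simeq\Z^{l+r}\oplus\dir A_1.$$
\end{theorem}

\begin{proof}
Put $\hat H:=\dir(\cH^1(\T),\Phi^*)$. By Lemma \ref{limit}, the direct limit of the sequence of the pair $(K,S)$ is an exact sequence
\begin{equation}\label{seq}
0\to\Z^c\to\Z^k\to\dir A^t\stackrel{\iota}{\to}\hat H\to\Z^l\to0.
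\end{equation}
For large $n$ the functions $1_C$ extend to locally constant functions $h_C$ on $g^n(S)$. The functions $h_C\circ g^n$ give a basis of $\Z^k$, and their coboundaries are the $w_C$ in some order. Replacing $n$ by $n+1$ shows that $A^t$ permutes the $w_C$. So $G$ injects into $\dir A^t$ with image $\ker\iota$, and has rank $k-c$. Also $G$ is the group of coboundaries of a graph with a vertex for each $C$ and an edge for each of the $d$ letters, so it is a direct summand of $\Z^d$.

The composition $\cH^1(K,S)\to\cH^1(K)\to\cH^1(P)$ is $z\mapsto(z\cdot v_\gamma)_\gamma$. Its kernel $N$ is therefore invariant under $A^t$ and contains $G$.

We now recover $\cH^1(\T)$ from $\hat H$. In the exact sequence
$$\cH^0(P)\to\cH^1(\T,P)\to\cH^1(\T)\to\cH^1(P)\to0,$$
$\Phi^*$ is bijective on the first two groups and injective on the last. Take a power of $\Phi$ that preserves each closed orbit, and let $m_\gamma\geq 1$ be its degree on $\gamma$. In the limit we get a surjection
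$$\per:\hat H\to\dir\cH^1(P)=\bigoplus_\gamma\Z[1/m_\gamma].$$
Comparing the sequence with its limit shows that $\cH^1(\T)$ injects into $\hat H$ with image $\per^{-1}(\bigoplus_\gamma\Z)$. Thus $\hat H/\cH^1(\T)\simeq\bigoplus_\gamma\Z[1/m_\gamma]/\Z$ is divisible. The cokernel of $\cH^1(\T)\to\Z^l$ is then divisible and finitely generated, hence zero. So $\cH^1(\T)\simeq\Z^l\oplus H'$, where $H'=\cH^1(\T)\cap\operatorname{im}\iota$.

Finally, $\per\circ\iota$ has kernel $\dir A^t|_N$ and image of rank $r$. So $\per$ maps $H'$ onto a subgroup of $\bigoplus_\gamma\Z$ of rank $r$, with kernel $(\dir A^t|_N)/G=\dir A_1$. Hence $H'\simeq\Z^r\oplus\dir A_1$.
\end{proof}

If $\vp$ is primitive and aperiodic, then $c=1$, $r=0$ and $N=\Z^d$, and this is the theorem of \cite{bd}. In general the data can be computed: the language of $W$ is decidable (\cite{bpr2}), the closed orbits are listed by the algorithm of \cite{ks}, and the persistent transitions are read from the families \eqref{family}.

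\begin{example}
A substitution that is not recognizable. Let $\vp(1)=121$ and $\vp(2)=222$. The persistent transitions $12$, $22$, $21$ form an arc, so $k=1$ and $l=0$. The only closed orbit is that of $\ldots222\ldots$, so $r=1$, $N=\Z\times\{0\}$ and $A_1=(2)$. Thus $\cH^1(\T_\vp)\simeq\Z\oplus\Z[1/2]$, whereas $\dir A^t$ contains $\Z[1/3]$.
\end{example}

\begin{example}
A substitution that is not tame. Let $\vp(1)=112$ and $\vp(2)=2$. Then $A=(2)$ and $g(12^n1)=12^{n+1}1$. The persistent transitions are $122\ldots$, $\ldots221$ and $\ldots222\ldots$, so $\Gamma$ is a circle with two arcs attached at one end each. Here $k=l=1$ and $r=0$, and again $\cH^1(\T_\vp)\simeq\Z\oplus\Z[1/2]$.
\end{example}

\begin{example}\label{split}
Failure of splitting. Let $\vp(1)=12131$, $\vp(2)=21212$ and $\vp(3)=31313$. This substitution is primitive. It is aperiodic, since $\vp^n(12)$ and $\vp^n(13)$ first differ after $5^n$ letters. The components of $ER$ correspond to $\{12,13\}$ and $\{21,31\}$, so $k=2$, $l=0$, and $G$ is generated by $(1,-1,-1)$. With coordinates $(z_1+z_2,z_1+z_3)$ on $\Z^3/G$,
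$$A^t=\begin{pmatrix}3&1&1\\2&3&0\\2&0&3\end{pmatrix},\qquad A_1=\begin{pmatrix}4&1\\1&4\end{pmatrix}.$$
The eigenvectors $(1,1,1)$ and $(0,1,-1)$ of $A^t$, with eigenvalues $5$ and $3$, span a direct summand of $\Z^3$, and $A^t$ is the identity on the quotient. So $\dir A^t\simeq\Z[1/5]\oplus\Z[1/3]\oplus\Z$. On the other hand, taking the sum and difference of the coordinates gives
$$\dir A_1\simeq\{(\alpha,\beta)\in\Z[1/5]\oplus\Z[1/3]:\alpha\equiv\beta \bmod 2\}.$$
Divide each group by the sum of its largest $3$-divisible and largest $5$-divisible subgroups. The result is $\Z$ for $\dir A^t$ and $\Z\oplus\Z/2\Z$ for $\Z\oplus\dir A_1$. Hence $\dir A^t\not\simeq\Z^{k-1}\oplus\dir A_1$, even as abstract groups. (For a similar failure in a different exact sequence, see \cite{bks}.)
\end{example}

\section{Splitting up to finite index}

The splitting that fails in Example \ref{split} always holds up to finite index, and this fact underlies our treatment of factors. Groups in this section are torsion-free abelian of finite rank, so that $nH$ has finite index in $H$.

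A homomorphism $i:M\to H$ is \emph{quasi-split} if $\beta i=n\cdot\mathrm{id}$ for some $\beta:H\to M$ and $n\ge1$. A subgroup is quasi-split if its inclusion is. Write $H\approx H'$ if $H\oplus\Z^a$ and $H'\oplus\Z^b$ have isomorphic subgroups of finite index for some $a,b$. The following facts are elementary.
\begin{itemize}
\item A composition of quasi-split maps is quasi-split. If $i'\circ i$ is quasi-split, so is $i$.
\item A quasi-split subgroup $M$ has finite index in $H\cap(M\otimes\Q)$. If also $H/M$ is torsion-free, then $\beta$ and the projection embed $H$ with finite index in $M\oplus H/M$.
\item If $H/M$ is finitely generated, then $M$ is quasi-split and $M\approx H$.
\end{itemize}

A \emph{stationary module} is a torsion-free group $H$ with an automorphism $t$, such that $t$ satisfies a monic integer polynomial and $H$ is finitely generated over $\Z[t,t^{-1}]$. Equivalently, $H=\bigcup_j t^{-j}L$ for a lattice $L$ with $tL\subseteq L$; that is, $H$ is the direct limit of an integer matrix. The class is closed under submodules, torsion-free quotients, extensions, and replacing $t$ by a power. A subgroup of finite index is preserved by a power of $t$, since $H/nH$ is finite. The next lemma is no doubt known.

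\begin{lemma}\label{alg}
Let $H$ be a stationary module.
\begin{enumerate}
\item[(a)] Every submodule $M$ of $H$ is quasi-split.
\item[(b)] If $H'\approx H$, then $H'\simeq\Z^j\oplus H''$, where $H''\subseteq H$, the quotient $H/H''$ is finitely generated, and $t^nH''=H''$ for some $n\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) On $H\otimes\Q$ write $t=su$, with $s$ semisimple, $u$ unipotent, and both polynomials in $t$. There is a projection $e$ onto $M\otimes\Q$ that commutes with $s$. The operators $u^jeu^{-j}$ have image $M\otimes\Q$ and depend polynomially on $j$. So there is an $n\geq1$ with $nu^jeu^{-j}L\subseteq M$ for all $j$. Then $net^{-j}L=t^{-j}(nu^jeu^{-j})L\subseteq M$, and we take $\beta=ne$.

(b) Let $H_0$ be the intersection of the kernels of all homomorphisms $H\to\Z$. It is a submodule, and $H/H_0$ is free of finite rank. Likewise $H'\simeq\Z^j\oplus H'_0$. Adding a free summand does not change $H_0$, and passing to a subgroup of finite index replaces $H_0$ by its intersection with that subgroup. So $H'_0$ is isomorphic to a subgroup $H''$ of finite index in $H_0$.
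\end{proof}

We also need to add and remove base points. Call points $x,y$ of a compact space $\Omega$ \emph{linked} if there are an integer $n\ge1$ and a homomorphism $I:C(\Omega,\R/\Z)\to\R$ such that
$$I(u)\equiv n\,(u(y)-u(x)) \bmod 1,\qquad I(v \bmod 1)=n\,(v(y)-v(x))$$
for all $u\in C(\Omega,\R/\Z)$ and $v\in C(\Omega,\R)$. This is an equivalence relation and is preserved by continuous maps. The ends of a path are linked, by lifting $u$ along the path. If $\Psi$ is a self-map of a tiling space, an orbit $O$ is \emph{$\Psi$-periodic} if $\Psi^n(O)\subseteq O$ for some $n\geq1$.

\begin{lemma}\label{link}
Let $\Omega$ be a tiling space with finitely many components and with $\cH^1(\Omega)$ of finite rank.
\begin{enumerate}
\item[(a)] If $F\subset\Omega$ is finite and any two points of $F$ in the same component are linked, then $\cH^1(\Omega,F)\approx\cH^1(\Omega)$.
\item[(b)] Suppose that $\Omega$ is connected, $\Psi:\Omega\to\Omega$ is continuous, and $\dir(\cH^1(\Omega),\Psi^*)$ is a stationary module. Then any two points $x,y$ on $\Psi$-periodic orbits are linked.
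\end{enumerate}
\end{lemma}

\begin{proof}
(a) The surjection $\cH^1(\Omega,F)\to\cH^1(\Omega)$ has kernel $\delta\cH^0(F)$. Each linked pair in $F$ gives a homomorphism $I:\cH^1(\Omega,F)\to\Z$ with $I(\delta h)=n(h(y)-h(x))$. Together these embed the kernel in a finitely generated free group, so the kernel is quasi-split.

(b) Take a power of $\Psi$ and follow it by a translation depending continuously on the point. This allows us to assume that $\Psi$ fixes $F=\{x,y\}$ pointwise. The limit of $0\to\Z\to\cH^1(\Omega,F)\to\cH^1(\Omega)\to0$ is a sequence of stationary modules. Lemma \ref{alg}(a) gives $\beta:\cH^1(\Omega,F)\to\Z$ with $\beta(\delta1_y)=n\ge1$. Given $u$, choose a real function $v$ congruent to $u$ on $F$, and put $I(u)=\beta[u-v]+n(v(y)-v(x))$. This does not depend on $v$ and has the required properties.
\end{proof}

\section{Factors and their cohomology}

Let $X\subseteq W$ be a nonempty subshift and $\pi:X\to Y$ a factor map onto a subshift. We write $\pi$ also for the map of tiling spaces. By a theorem of Cobham (see \cite{bpr2}), every morphic word is a letter-to-letter image of a word generated by a substitution, so its two-sided subshift is such a $Y$. Leaving $W$ unchanged, we replace $\vp$, $\Phi$ and $g$ by a common power for which $\Phi$ preserves every closed invariant subset of $\T$. Put $t=\Phi^*$.

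Both $W$ and $Y$ contain finitely many subshifts. A \emph{stratum} is a maximal set $U$ of points having the same orbit closure. Then $\bar U\setminus U$ is a subshift, $U$ is locally compact, and every orbit in $U$ is dense in $U$. Either $U$ is a single orbit or it has no isolated points. In the second case $U$ is uncountable, and we call it \emph{perfect}.

By \eqref{seq}, $\hat H$ is a stationary module. So is its quotient $\dir\cH^1(\T_Z)$, for each subshift $Z\subseteq W$. If $U$ is an infinite stratum of $W$, then $t$ is an automorphism of $H(U)$ by the Vietoris--Begle theorem. The limit of the sequence of the pair $(\T_{\bar U},\T_{\bar U\setminus U})$ then shows that $H(U)$ is a stationary module. Moreover, writing $\chi$ for the characteristic polynomial of $t$,
\begin{equation}\label{char}
\prod_{U\text{ infinite}}\chi_{H(U)}=\chi_{\dir A_1}\quad\text{up to cyclotomic factors.}
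\end{equation}
Indeed, adjoining the strata to $P$ one at a time shows that the left side agrees with $\chi_{\cH^1(\T,P)}$ up to powers of $x-1$. The group $\cH^1(\T,P)/\delta\cH^0(P)=\ker(\per)$ contains $\dir A_1$, and the quotient embeds in $\cH^1(ER)$.

We study a perfect stratum through a compact model of a first return map. Let $U$ be a perfect stratum of $W$ or $Y$, and let $D\subseteq U$ be nonempty, compact and open. Let $D^+$ and $D^-$ be the sets of points of $D$ that do not return to $D$ in positive and in negative time, respectively. The first return map $\sigma_D:D\setminus D^+\to D\setminus D^-$ is a homeomorphism between open subsets of $D$. Let $\tilde D\subseteq D^\Z$ be the closure of the set of bi-infinite itineraries $(\sigma_D^iz)_{i\in\Z}$, equipped with the shift, and let $q:\tilde D\to D$ be the zeroth coordinate.

\begin{lemma}\label{cusp}
Suppose that $D^+$ and $D^-$ are finite. Then $\tilde D$ is minimal, and there is a homomorphism $\kappa:H(U)\to H(\tilde D)$ with $\kappa[f]=[f\circ q]$ for $f$ supported in $D$. Its kernel and cokernel are finitely generated.
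\end{lemma}

\begin{proof}
All but finitely many orbits have bi-infinite itineraries, so $q$ is onto. For $\omega\in\tilde D$ and $i\in\Z$, either $\omega_{i+1}=\sigma_D\omega_i$ or $(\omega_i,\omega_{i+1})\in D^+\times D^-$. The latter happens for at most one $i$, because each orbit meets $D$ in an infinite set. So the fibers of $q$ are finite, and they are single points except over orbits that meet $D^\pm$. Every nonempty open subset of $\tilde D$ therefore contains $q^{-1}(O)$ for a nonempty open $O\subseteq D$. The coordinates of each $\omega$ are dense in $D$, so $\tilde D$ is minimal.

The translates of $D$ cover $U$, so every class in $H(U)$ has a representative supported in $D$. A coboundary has bounded sums along orbits, so $\kappa$ is well defined.

A function $f\in C(\tilde D,\Z)$ depends on finitely many coordinates. It is thus constant on the fiber over $z$ except for finitely many \emph{bad} points $z$, all on orbits meeting $D^\pm$. If $z\notin D^+$ is bad, choose a clopen neighborhood $O$ of $z$ that misses $D^+$ and the other bad points, and put $h=f\cdot1_{q^{-1}(O)}$. Passing to $f-h+h\circ\sigma^{-1}$ removes the bad point $z$ and creates no new one except possibly $\sigma_Dz$. We can move bad points backward in the same way. So every class has a representative whose bad points lie in $D^+\cup D^-$. These representatives, modulo functions that factor through $q$, form a finitely generated group. This proves the claim about the cokernel.

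The kernel is a quotient of the group of pairs $(f,h)\in C(D,\Z)\times C(\tilde D,\Z)$ with $f\circ q=h\circ\sigma-h$. It suffices to show that $[f]=0$ when $h$ vanishes on the finite set $q^{-1}(D^-)$. Suppose it does. Over an orbit that meets $D^-$ or $D^+$, the value $h(\omega)$ is, up to sign, the sum of $f$ over the finite half of the itinerary of $\omega_0$. So $h=h_0\circ q$, where $h_0$ has compact support in $D\setminus D^-$. Let $\bar h(z)$ be the value of $h_0$ at the first visit of $z$ to $D$ at a time $\geq0$, and $0$ if there is no such visit. Backward return times are bounded on the support of $h_0$, so $\bar h\in C_c(U,\Z)$. We have $f=\bar h\circ\sigma-\bar h$.
\end{proof}

Now let $U$ be a perfect stratum of $W$. Call a letter $a$ occurring in $\bar U$ \emph{generating} if every finite word occurring in $\bar U$ occurs in some $\vp^n(a)$. The image of any other letter of $\bar U$ contains no generating letter. Let $C:=\{z\in\bar U: z_0\text{ is generating}\}$.

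\begin{lemma}\label{gen}
The set $C$ is a nonempty compact open subset of $U$, and $C^\pm$ are finite. Erasing the letters that are not generating turns $\vp$ into a primitive substitution with Perron--Frobenius eigenvalue $\lambda>1$.
\end{lemma}

\begin{proof}
By (F2), each $z\in U$ is uniquely cut into \emph{$n$-blocks} $\vp^n(z_i^{(n)})$ with $z^{(n)}\in U$. Let $\vp^n(a_n)$ be the block containing position $0$. If these blocks do not exhaust $z$, some cut lies between $n$-blocks for every $n$. This cut lies in a transition $\tau_n$ of $z^{(n)}$, and $g(\tau_{n+1})=\tau_n$. By Lemma \ref{er} the $\tau_n$ are persistent, so they are determined by $\tau_0$. The words $\vp^n(\tau_n)$ exhaust $z$, so $\tau_0$ determines the orbit of $z$. Hence the blocks $\vp^n(a_n)$ exhaust $z$ unless $z$ is on one of finitely many exceptional orbits.

If $z$ is not exceptional, any letter equal to $a_n$ for infinitely many $n$ is generating. A generating letter cannot occur in the proper $\vp$-invariant subshift $\bar U\setminus U$. So $\emptyset\ne C\subseteq U$. Some word of $\bar U$ contains every generating letter twice, and this word occurs in an iterate of each generating letter. This gives primitivity and $\lambda>1$.

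If $z\in C^+$, then $a_n$ occupies the last generating position of $\vp(a_{n+1})$ for every $n$. So $(a_n)$ is a backward orbit of a self-map of a finite set, and is determined by $a_0$. Thus $z$ is determined by $a_0$ or is exceptional. An orbit contains at most one point of $C^+$, so $C^+$ is finite. The same argument applies to $C^-$.
\end{proof}

The \emph{$R$-collar} of a position in $z$ is the pointed word that extends to the $R$th non-mortal letter on each side. By (F1) there are finitely many collars. The image of the collar of $z_0$ contains the collar of each letter of $\vp(z_0)$. So $\vp$ induces a substitution $\zeta_R$ on collared generating letters. It is primitive, with eigenvalue $\lambda$, since each collar occurs in $\vp^n(a)$ for all generating $a$ and all large $n$. Its subshift $X_R$ is the coding of $\tilde C$ by $R$-collars. Thus $\tilde C=\varprojlim X_R$ and $H(\tilde C)=\bigcup_RH(X_R)$.

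The $\zeta_R$ induce an injective endomorphism $t$ of $H(\tilde C)$, and $\kappa t=t\kappa$. Integration against the unique invariant probability measure is a homomorphism $\nu:H(\tilde C)\to\Q(\lambda)$ with $\nu t=\lambda\nu$.

The next lemma is a version of Durand's argument with return words (\cite{dur}, \cite{dhs}).

\begin{lemma}\label{return}
Let $\zeta$ be a primitive substitution and $\theta$ a morphism such that $\theta(W_\zeta)$ generates an infinite subshift $Y'$. Let $\Phi_\zeta:\T_\zeta\to\T_\zeta$ and $\Theta:\T_\zeta\to\T_{Y'}$ be the induced maps. There are $n<m$ and a homeomorphism $\Psi$ of $\T_{Y'}$ such that $\Psi\Theta\Phi_\zeta^n$ is homotopic along orbits to $\Theta\Phi_\zeta^m$. The orbits of $\T_{Y'}$ that are forward asymptotic to another orbit form a finite nonempty set, which $\Psi$ permutes.
\end{lemma}

\begin{proof}
For large $n$ the lengths $|\theta\zeta^n(b)|$ are all comparable to $\lambda^n$, where $\lambda$ is the eigenvalue of $\zeta$. So there is a constant $L$ such that every word of $Y'$ of length $j$ occurs in every word of $Y'$ of length $Lj$. A word of length $Lj$ cannot have period $j$, for then $Y'$ would have at most $j$ words of length $j$ and be finite. Hence distinct occurrences of a word $w$ start at least $|w|/L$ apart.

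Fix a letter $a$, and an $R$ such that every word of $W_\zeta$ of length $R$ contains $a$. Cut the elements of $Y'$ into return words at the starts of the occurrences of $w_n=\theta\zeta^n(a)$. For $\xi\in W_\zeta$, the list of return words of $\theta\zeta^n(\xi)$ that start in $\theta\zeta^n(\xi_0)$ depends only on $\xi_0\ldots\xi_R$, and its length is bounded independently of $n$. Up to renaming the return words, there are only finitely many such rules. Choose $n<m$ with the same rule. The two codings of $Y'$ by return words are then the same subshift, and replacing each return word for $w_n$ by the corresponding one for $w_m$ defines $\Psi$.

This homeomorphism preserves forward asymptoticity, and every infinite minimal subshift has a pair of distinct asymptotic orbits. Since $Y'$ has at most $Lj$ words of length $j$, only finitely many right-infinite words have more than one extension by a letter on the left. No right-infinite word of $Y'$ is eventually periodic, so each has finitely many bi-infinite extensions. This gives the finiteness.
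\end{proof}

Let $V$ be a stratum of $Y$. Choose a subshift $Z\subseteq X$ minimal subject to $\pi(Z)=\bar V$, and put $U_V:=Z\cap\pi^{-1}(V)$. A point of $Z$ has dense orbit in $Z$ exactly when it lies in $U_V$. So $U_V$ is a stratum of $W$, and $\pi:U_V\to V$ is a proper surjection.

\begin{prop}\label{key}
Let $V$ be an infinite stratum of $Y$ and $U=U_V$. Then $\pi^*:H(V)\to H(U)$ is quasi-split. For some $n\geq1$, the module $(H(U),t^n)$ has a torsion-free subquotient $M_V$ with $H(V)\approx M_V$. If $V$ is perfect, $\lambda^n$ is an eigenvalue on $M_V$.
\end{prop}

\begin{proof}
If $V$ is one orbit, a fiber of $\pi|_U$ is open and meets each orbit once. As orbits are dense, $\pi|_U$ is a homeomorphism. So we assume that $V$, and hence $U$, is perfect.

The map $\pi^*$ is injective. We know this if $V$ is compact. Otherwise, suppose that $f\circ\pi=h\circ\sigma-h$ and $\pi z=\pi z'$. Then $h(\sigma^iz)-h(\sigma^iz')$ does not depend on $i$, and it vanishes when $\sigma^i\pi z$ is outside the compact set $\pi(\operatorname{supp}h)$. So $h$ descends to $V$, and $[f]=0$.

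Put $E=\pi^*H(V)$, $\bar H=\kappa H(U)\subseteq H(\tilde C)$ and $\bar E=\kappa E$. The kernel $\Lambda$ of $\kappa$ is a submodule, finitely generated as a group, and $\bar H$ is a stationary module. By Lemma \ref{alg}(a), $H(U)$ embeds with finite index in $\Lambda\oplus\bar H$, in such a way that $E+\Lambda$ has finite index in $\Lambda\oplus\bar E$. Also $(E+\Lambda)/E$ is finitely generated. It therefore suffices to show that $\bar E$ is quasi-split in $\bar H$ and to find $M_V\approx\bar E$.

Choose a nonempty compact open $D\subseteq V$, with $D=V$ if $V$ is compact. There is an $R_0$ such that, along any orbit in $U$, each visit to $C$ is within $R_0$ steps of a visit to $\pi^{-1}(D)$, and conversely. So $D^\pm$ are finite. Assign each visit to $\pi^{-1}(D)$ to the nearest visit to $C$, taking the earlier one in case of a tie. Applying $\pi$, we attach to each $z\in C$, continuously, a finite and possibly empty list $\theta(z)$ of points of $D$. Along an itinerary the number of consecutive empty lists is bounded, so concatenation defines a continuous map $\tilde C\to\tilde D$. It induces an injection $\Theta^*:H(\tilde D)\to H(\tilde C)$, and $\Theta^*\kappa=\kappa\pi^*$. For a finite clopen partition $\cP$ of $D$, let $Y_\cP$ be the coding of $\tilde D$ by $\cP$. Then $H(\tilde D)=\bigcup_\cP H(Y_\cP)$.

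\emph{Case 1: some $Y_\cP$ is infinite.} The same is then true of all finer partitions. For each of them, $\theta$ induces a morphism from $X_R$ to $Y_\cP$ when $R$ is large. By Lemma \ref{return} and the injectivity of $t$, some power of $t$ maps $\Theta^*H(Y_\cP)$ onto itself. So $\bar H\cap\Theta^*H(Y_\cP)$ is a submodule of $\bar H$ for that power. By Lemma \ref{alg}(a), it has finite index in the intersection of $\bar H$ with its rational span. As $\cP$ is refined, first the rank and then this index stabilize. Hence $M_V:=\bar H\cap\Theta^*H(\tilde D)$ is a submodule for some $t^n$, and is quasi-split. By Lemma \ref{cusp} applied to $D$, the group $M_V/\bar E$ is finitely generated. So $\bar E$ is quasi-split in $\bar H$ and $\bar E\approx M_V$. Since $\nu$ is nonzero on $\bar E$, $\lambda^n$ is an eigenvalue on $M_V$.

\emph{Case 2: every $Y_\cP$ is finite.} Then $V$ is not compact, $\bar E$ has rank one, and $\nu$ is injective on $\bar E$. We show that $\nu(\bar E)$ has finite index in the quotient module $M_V:=\nu(\bar H)$, which will complete the proof.

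Let $D_L\subseteq D$ be the compact open set of points with first return time $L$, and put
$$s_L:=\nu\kappa\pi^*[1_{D_L}]\big/\nu\kappa\pi^*[1_D].$$
Since $\bar E$ has rank one, $s_L$ is rational. Since $V$ is not compact, $s_L>0$ for arbitrarily large $L$.

Fix $z\in C$ with a bi-infinite itinerary. Call the stretch between two consecutive generating letters of $z$ a \emph{gap}. For large $L$, each return of length $L$ to $\pi^{-1}(D)$ corresponds to one gap whose ends are within $R_0$ of its own. If $R$ is large enough, independently of $L$, then whether a gap arises in this way depends only on its word and the $R$-collars of its ends. The numerator of $s_L$ is the frequency of these gaps among all gaps.

Suppose that the ends of a gap lie in the same $(n+1)$-block but in different $n$-blocks. They descend from two consecutive positions in some word $\zeta_R(b)$. Let $i$ denote $b$ together with these positions, and say that the gap has type $(i,n)$. There are finitely many $i$, and the type determines the word of the gap with its collars. The frequency of type $(i,n)$ is $\lambda^{-n-1}$ times the frequency of $b$, and gaps with no type have frequency zero. So
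$$s_L=\sum_{(i,n)\in I_L}c_i\lambda^{-n},\qquad 0<c_i\in\Q(\lambda),$$
where the length $\ell_i(n)$ of each type in $I_L$ is within $2R_0$ of $L$.

We claim that $|I_L|$ is bounded for large $L$. Fix $i$. Record the two end letters of a gap of type $(i,n)$ by their indicator vectors, and its interior by its letter counts. The combined vector has the form $M^nx$, where $M$ is a nonnegative integer matrix, and its entries sum to $\ell_i(n)+1$. By Dickson's lemma, $y=M^{n_0+h}x-M^{n_0}x\ge0$ for some $n_0$ and $h\geq1$. If some $M^jy$ is zero, $\ell_i$ is bounded. Otherwise $\ell_i(n+h)>\ell_i(n)$ for all $n\ge n_0$. In both cases $\ell_i$ takes each large value at most $h$ times, and the claim follows.

The least $n$ occurring in $I_L$ tends to infinity with $L$. Pass to a subsequence of the $L$ with $s_L>0$, and combine terms whose exponents differ by constants. We obtain
$$s_L=b_1\lambda^{-n_1}+\dots+b_J\lambda^{-n_J},$$
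with fixed positive $b_j\in\Q(\lambda)$, with $n_1\to\infty$, and with $n_{j+1}-n_j\to\infty$. For any absolute value $|\cdot|_v$ on $\Q(\lambda)$ with $|\lambda|_v\ne1$, one term dominates, so that
\begin{equation}\label{abs}
|s_L|_v\asymp\max_j|\lambda|_v^{-n_j}.
\end{equation}
In particular $s_L\asymp\lambda^{-n_1}$. If $\lambda$ were irrational, it would have a conjugate $\lambda'\ne\lambda$ with $|\lambda'|\ne1$, because a conjugate of modulus one forces $1/\lambda$ to be a conjugate. As $s_L$ is rational, \eqref{abs} would bound $s_L$ below by a positive multiple of $|\lambda'|^{-n_1}$. This is impossible, since $|\lambda'|<\lambda$. So $\lambda$ is an integer, and $\nu(\bar H)$ is a rational multiple of $\Z[1/\lambda]$. By \eqref{abs}, $\nu(\bar E)$ is unbounded in the absolute value at each prime dividing $\lambda$. It therefore has finite index in $\nu(\bar H)$.
\end{proof}

\begin{lemma}\label{base}
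Every minimal subset of $\T$ contains a $\Phi$-periodic orbit. Let $Y'\subseteq Y$ be a subshift, and let $x,x'\in\T_X$ lie on $\Phi$-periodic orbits. If $\pi x$ and $\pi x'$ are in the same component of $\T_{Y'}$, they are linked in $\T_{Y'}$.
\end{lemma}

\begin{proof}
A closed orbit is $\Phi$-periodic. If $U\subseteq W$ is infinite and minimal, then $\tilde C=C$ is conjugate to $X_R$ for large $R$. So $\T_U$ is identified with $\T_{X_R}$, and $\Phi$ with $\Phi_{\zeta_R}$ up to homotopy along orbits. A $\zeta_R$-periodic word gives a $\Phi$-periodic orbit.

Let $V\subseteq Y$ be minimal. We claim that the images of the $\Phi$-periodic orbits of all the minimal sets $U\subseteq X$ over $V$ lie in one linking class of $\T_V$. This is clear if $\T_V$ is a circle. Otherwise, for each $U$, take $D=V$ in the proof of Proposition \ref{key}, so that $\Theta$ is homotopic along orbits to $\pi$. Lemma \ref{return} gives a homeomorphism $\Psi$ of $\T_V$ with $\pi^*\Psi^*=t^{m-n}\pi^*$. So $(\cH^1(\T_V),\Psi^*)$ is a stationary module. The images of the $\Phi$-periodic orbits of $\T_U$ are $\Psi$-periodic, and so are the asymptotic orbits of $\T_V$. By Lemma \ref{link}(b) they are all linked. The asymptotic orbits do not depend on $U$, and the claim follows.

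Let $\Omega_1,\dots,\Omega_s$ be the components of $\pi^{-1}(\T_{Y'})$. By Lemma \ref{link}(b), the $\Phi$-periodic orbits of each $\Omega_i$ map into one linking class of $\T_{Y'}$. If $\pi(\Omega_i)$ meets $\pi(\Omega_j)$, the two share a minimal set, and by the claim the two classes coincide. Each component of $\T_{Y'}$ is a connected finite union of the closed sets $\pi(\Omega_i)$, so the lemma follows.
\end{proof}

We can now assemble the strata.

\begin{theorem}\label{factor}
Let $\vp$ be any substitution, with $A_1$ as in Theorem \ref{main}. Let $Y$ be a subshift that is a factor of a nonempty subshift of $W_\vp$. Then
$$\cH^1(\T_Y)\simeq\dir B$$
for a nonsingular integer matrix $B$ whose characteristic polynomial divides $(x-1)^j\det(xI-A_1^n)$ for some $j\ge0$ and $n\ge1$.
\end{theorem}

\begin{proof}
Take a maximal chain of subshifts $\emptyset=Y_0\subset\dots\subset Y_s=Y$. Each $V=Y_i\setminus Y_{i-1}$ is a stratum. By Proposition \ref{key} and induction, every $\cH^1(\T_{Y_i})$ has finite rank. We show that
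\begin{equation}\label{step}
\cH^1(\T_{Y_i})\approx H(V)\oplus\cH^1(\T_{Y_{i-1}}).
\end{equation}
This is clear if $V$ is compact. Otherwise put $U=U_V$, $Z=\bar U$ and $Z'=Z\setminus U$, so that $\pi(Z')\subseteq Y_{i-1}$. Let $F'$ consist of one point on a $\Phi$-periodic orbit in each component of $\T_{Z'}$, and put $F=\pi(F')$. As in Lemma \ref{link}(b), deform a power of $\Phi$ along orbits so that it fixes $F'$. Since $\cH^0(\T_{Z'},F')=0$, the map
$$H(U)=\cH^1(\T_Z,\T_{Z'})\to\dir\cH^1(\T_Z,F')$$
is an injection of stationary modules, and so is quasi-split. By Proposition \ref{key}, its composition with $\pi^*:H(V)\to H(U)$ is quasi-split. This composition factors through $H(V)\to\cH^1(\T_{Y_i},F)$, which is therefore quasi-split as well. The cokernel of the last map is $\cH^1(\T_{Y_{i-1}},F)$. Hence
$$\cH^1(\T_{Y_i},F)\approx H(V)\oplus\cH^1(\T_{Y_{i-1}},F).$$
Lemmas \ref{base} and \ref{link}(a) allow us to drop $F$ on both sides, which gives \eqref{step}.

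A finite stratum has $H(V)=\Z$. So $\cH^1(\T_Y)\approx\bigoplus M_V$, summed over the infinite strata, and the sum is a stationary module for a common power of $t$. Distinct strata $V$ have distinct $U_V$. By \eqref{char}, after a further power is taken, the characteristic polynomial of this module divides one of the stated form. Lemma \ref{alg}(b) completes the proof.
\end{proof}

\begin{corollary}\label{same}
The groups $\cH^1(\T_Y)$, for $\vp$ and $Y$ as in Theorem \ref{factor}, are exactly the first cohomology groups of tiling spaces of primitive substitutions.
\end{corollary}

\begin{proof}
The group $H=\cH^1(\T_Y)$ is nonzero, and $\Z$ is realized by $1\mapsto11$. Assume $H\not\simeq\Z$. We first show that $H$ is the direct limit of an integer matrix with a simple real eigenvalue that exceeds $1$ and the moduli of the other eigenvalues. If $H=\Z^2\oplus H'$, apply Lemma \ref{alg}(b) to $H'$ and use a high power of the Fibonacci matrix on $\Z^2$.

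If $H$ has no summand $\Z^2$, it is not finitely generated, so $Y$ has a perfect stratum $V$. Let $U=U_V$, with $\lambda$ and $\nu$ as before. The map $\nu\kappa$ vanishes on $\delta\cH^0(\T_{\bar U\setminus U})$, where $t=1$. By Lemma \ref{alg}(a), a multiple of it extends to a homomorphism $\dir\cH^1(\T_{\bar U})\to\nu(\bar H)$. We obtain a map $H\to\nu(\bar H)$ whose image contains a nonzero multiple of $\nu(\bar E)$, and so is dense in $\R$. If $\lambda$ were a unit, this image would be finitely generated of rank at least two, and $\Z^2$ would split off $H$. So $\lambda$ is not a unit. By Proposition \ref{key} and Lemma \ref{alg}(b), a power of $\lambda$ is then an eigenvalue of $B$. Choose a minimal $B$-invariant subspace of $H\otimes\Q$ carrying this eigenvalue, and let $H_1$ be its intersection with $H$. Then $H$ embeds with finite index in $H_1\oplus H/H_1$. For large $h$, a power of $B^h\oplus B$ that preserves the image of $H$ gives the required matrix.

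Handelman \cite{han} proved that an integer matrix with such an eigenvalue is shift equivalent over $\Z$ to a matrix whose large powers are positive. So $H\simeq\dir M^t$ for a matrix $M$ of fixed size and with entries as large as we please. We may assume that the size is at least two, by replacing a $1\times1$ matrix with a $2\times2$ matrix having equal columns and the same trace. Choose a substitution $\zeta$ with matrix $M$ and with $\zeta(i)=1^i2\ldots1$. It is primitive. Its images form a prefix code, so the words $\zeta^n(11)$ and $\zeta^n(12)$ differ after a long common prefix, and $\zeta$ is aperiodic. Its only persistent transition is $11$, and Theorem \ref{main} gives $\cH^1(\T_\zeta)\simeq\dir M^t\simeq H$.
\end{proof}

\end{document}
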